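# Three circular orders suffice: a short proof that 5n paths separate the edges of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the edges of every n-vertex graph can be strongly separated by at most 5n paths. Any circular order of the vertices determines n "zigzag" paths that cover every edge twice. One fixed order and two random orders separate most edges, and a first-moment estimate deals with the rest. The result contains the linear bounds of Falgas-Ravry, Kittipassorn, Korándi, Letzter and Narayanan, and improves the best previous general bound, 7.75n.

## 1. Introduction

Graphs are finite and simple. A family of paths in a graph G is *weakly separating* if, for any two distinct edges, some path of the family contains exactly one of them. It is *strongly separating* if, for every ordered pair (e, f) of distinct edges, some path contains e but not f. Write wsp(G) and ssp(G) for the smallest sizes of such families. Clearly wsp(G) ≤ ssp(G).

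### Previous results

Following a question of Katona, Falgas-Ravry, Kittipassorn, Korándi, Letzter and Narayanan [6] conjectured that wsp(G) = O(n) for all n-vertex graphs G. Their main results [6, Theorems 1.3–1.5] prove this in three cases. Here c > 0 is fixed and n is large.

- **(A)** If G has minimum degree at least cn, then wsp(G) ≤ 122n/c².
- **(B)** For every p = p(n), with high probability wsp(G(n,p)) ≤ 48n.
- **(C)** If every set U of at least √n vertices spans at least c|U|² edges, then wsp(G) ≤ 638n/c³.

They also obtained sharp bounds for trees, a separate result that we do not revisit.

Balogh, Csaba, Martin and Pluhár [1] independently conjectured that ssp(G) = O(n). Letzter [8] proved the bound O(n log\* n). Bonamy, Botler, Dross, Naia and Skokan [2] then settled both conjectures by proving ssp(G) ≤ 19n. In 2026, Liu, Xu and Yang [10] lowered the constant to 10, and Cranston, Noyman and Yu [4] lowered it to 7.75.

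To our knowledge, the simplest existing proof of (A)–(C) is that of [2]. It applies Pósa's rotation lemma to a longest path and deletes the set of rotation endpoints by induction. The deleted edges are separated using a path decomposition theorem [5] and two families of nested matchings threaded along the longest path. The authors note that the decomposition theorem can be avoided at a cost in the constant. The proofs in [4, 10] refine this scheme and use further covering and separation theorems.

### What is new

**Theorem 1.** *Every graph G on n vertices satisfies* ssp(G) ≤ 5n.

The hypotheses of (A) and (C) force c ≤ 1. Theorem 1 therefore implies (A), (B) and (C), with smaller constants and for every n.

Our main point is the proof, which applies one elementary construction three times. It needs no longest path, rotations, induction on the graph, connectivity argument or path decomposition theorem. It quotes no other result. Its probabilistic content is one bijection and linearity of expectation.

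The construction has precedents. Zigzag paths in a graph drawn on a circle go back to an argument of Perles, presented in [7, Section 2.1], and they are relatives of the nested matchings in [2]. Cutting a path cover into short pieces, and adding leftover edges as one-edge paths, are devices already used in [6]. The main new ingredient is Lemma 3, which bounds the probability that a random zigzag through one edge contains another.

Deleting isolated vertices only strengthens the bound, so we assume from now on that G has none. We write d(v) for the degree of v.

## 2. Zigzags

A *circular order* is an arrangement of the vertices of G around a circle, considered up to rotation. Fix one.

Take two copies e⁺ and e⁻ of every edge e. At each vertex v, list the neighbours u₁, …, u_d of v clockwise, starting from v, and

$$\text{link } (vu_i)^+ \text{ to } (vu_{i+1})^- \text{ at } v \qquad (1\le i<d).$$

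Each copy is linked to at most one other copy at each of its two ends. The copies therefore fall into chains, which a priori might be closed. We call these chains the *zigzags* of the order. Different chains count as different zigzags even if they use the same edges of G.

**Lemma 2.** *There are exactly n zigzags. Each is a path in G, and every edge lies in exactly two of them.*

*Proof.* Suppose we are following a zigzag and have just moved from u to v. The linking rule tells us how to continue:

> Scan the vertices after u around the circle, clockwise if the copy just used was positive and anticlockwise if it was negative. Move to the first neighbour z of v that is found. If the scan reaches v first, stop.

This scan takes place in one of the two open arcs between u and v. Call that arc I. If the scan finds z, the sign changes. The next scan then starts from v and runs in the opposite direction, through the part of I strictly between v and z. This is exactly the part of I that has not yet been scanned. Repeating the observation, we obtain:

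(∗) *The successive scans use up I from its two ends alternately, examining each vertex of I exactly once.*

Hence the zigzag beyond v visits distinct vertices of I and then stops. If we instead follow the same copy from v to u, the scans take place in the other open arc between u and v. So the whole zigzag is a path. In particular, the two copies of an edge lie in different zigzags.

At each vertex v exactly two copies are unlinked, namely (vu₁)⁻ and (vu_d)⁺. The zigzags thus have 2n ends in total, so there are n of them. ∎

Call two distinct edges *twins* in a circular order if they lie in the same two zigzags. Give each edge xy the *weight*

$$w(xy)=\frac1{d(x)}+\frac1{d(y)}.$$

Each vertex contributes 1 to the total weight, so

$$\sum_{e\in E(G)} w(e)=n. \tag{1}$$

**Lemma 3.** *In a uniformly random circular order, two given distinct edges e and f are twins with probability at most* min{w(e), w(f)}.

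*Proof.* Let Z be the zigzag containing e⁺. By symmetry between e and f, it suffices to show that Z contains f with probability at most w(f).

Let e = ab. Write the order clockwise as σ = (a, A, b, B), where A and B are possibly empty lists of vertices. By (∗), following Z beyond b scans the vertices of A, and following Z beyond a scans those of B. Let A′ and B′ list these vertices in the order in which they are scanned. Form the new circular order

$$\sigma'=(b,A',a,B').$$

The map σ ↦ σ′ is injective, because we can recover A from A′ by replaying the scans. Start with b as the current vertex. Put the entries of A′ one by one into the |A′| places between a and b, beginning at the end next to a. Whenever the vertex just placed is a neighbour of the current vertex, make it the current vertex and switch to the other end of the unfilled places. In the same way we recover B from B′. The map is therefore a permutation of the finite set of circular orders, and so **σ′ is also uniformly random**.

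Suppose that Z, followed away from e, steps from x to y. The vertices examined in this step are those that follow x in σ′, up to and including y. So y is the first neighbour of x clockwise after x in σ′. For a given edge xy, this last event has probability 1/d(x), since all neighbours of x are equally likely to come first. Adding over the two directions in which f = xy could be traversed gives

$$\Pr(f\in Z)\le \frac1{d(x)}+\frac1{d(y)}=w(f). \qquad ∎$$

## 3. Proof of Theorem 1

Fix any circular order σ₀. Let σ₁ and σ₂ be independent, uniformly random circular orders.

**The paths.** Number the zigzags of σ₀, and assign each edge to the lower-numbered of its two zigzags. Walk along each zigzag, adding up the weights of the edges assigned to it. Whenever the total becomes at least 1, cut the zigzag just after the current edge and reset the total to 0.

Call the resulting subpaths *pieces*. A piece *owns* those of its edges that were assigned to its zigzag, so every edge is owned by exactly one piece. The *weight* of a piece is the total weight of the edges it owns. Only the last piece of a zigzag can have weight less than 1, so there are at most n such pieces.

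Call an edge e *bad* if some other edge owned by the same piece is a twin of e in both σ₁ and σ₂. Let 𝒫 consist of

1. all the pieces;
2. the 2n zigzags of σ₁ and σ₂;
3. every bad edge, as a one-edge path.

**𝒫 is strongly separating.** Suppose that e ≠ f and that every path of 𝒫 containing e also contains f. Then e and f are twins in all three orders. In particular, they were assigned to the same zigzag of σ₀. The piece that owns e contains f, so it also owns f. Thus e is bad. But then the one-edge path e belongs to 𝒫 and avoids f, a contradiction.

**The size of 𝒫.** By Lemma 3 and independence, distinct edges e and f are twins in both σ₁ and σ₂ with probability at most w(e)w(f). So the expected number of bad edges owned by a piece of weight W is at most

$$\sum_{e\ne f}w(e)w(f)=W^2-\sum_e w(e)^2, \tag{2}$$

where e and f range over the edges that the piece owns.

If W ≥ 1, the last edge of the piece is owned by it and has weight greater than W − 1. Then (2) is at most W² − (W − 1)² = 2W − 1. If W < 1, then (2) is at most W² ≤ 2W.

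A piece and its bad edges therefore contribute, in expectation, at most 2W paths if W ≥ 1, and at most 2W + 1 paths if W < 1. By (1), the weights of the pieces sum to n, and at most n pieces have W < 1. So items 1 and 3 together contribute at most 2n + n paths in expectation. Adding item 2 gives

$$\mathbb E\,|\mathcal P|\le 3n+2n=5n.$$

Some choice of σ₁ and σ₂ therefore gives |𝒫| ≤ 5n. ∎

## 4. Two by-products

Neither of the following is needed for Theorem 1.

First, the proof of Lemma 2 shows that every edge lies in exactly two zigzags and every vertex is an end of exactly two. Such a family is called a *perfect path double cover*. Its existence was conjectured by Bondy [3] and proved by Li [9], so Lemma 2 also gives a short proof of Li's theorem. The authors of [6] suggested that perfect path double covers might help with their conjecture, and the argument above bears this out.

Second, for bipartite graphs two explicit orders suffice. This answers, for bipartite graphs, the question in [2] of whether 2n paths are always enough.

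**Proposition 4.** *Every bipartite graph G on n vertices satisfies* ssp(G) ≤ 2n.

*Proof.* Let the two sides be {x₁, …, x_s} and {y₁, …, y_t}. Take the 2n zigzags of the circular orders

$$(x_1,\dots,x_s,y_1,\dots,y_t)\quad\text{and}\quad(x_1,\dots,x_s,y_t,\dots,y_1).$$

If two edges are not twins in an order, then each lies in a zigzag that avoids the other. So it suffices to show that no two edges are twins in both orders.

Two edges with a common vertex v can share a zigzag only if copies of them are linked at v. At most one pair of their copies is linked, so they are never twins.

Two disjoint edges xᵢyⱼ and xₖyₗ with i < k cross as chords of the circle in the first order if j < l, and in the second order if j > l. By (∗), no two edges of a zigzag cross. So in one of the two orders these edges share no zigzag. ∎

## References

[1] J. Balogh, B. Csaba, R. R. Martin and A. Pluhár, On the path separation number of graphs, *Discrete Appl. Math.* 213 (2016), 26–33.

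[2] M. Bonamy, F. Botler, F. Dross, T. Naia and J. Skokan, Separating the edges of a graph by a linear number of paths, *Advances in Combinatorics* 2023:6. arXiv:2301.08707.

[3] J. A. Bondy, Perfect path double covers of graphs, *J. Graph Theory* 14 (1990), 259–272.

[4] D. W. Cranston, J. Noyman and G. Yu, Separating path systems of size at most 7.75n, arXiv:2610.07488 (2026).

[5] N. Dean and M. Kouider, Gallai's conjecture for disconnected graphs, *Discrete Math.* 213 (2000), 43–54.

[6] V. Falgas-Ravry, T. Kittipassorn, D. Korándi, S. Letzter and B. Narayanan, Separating path systems, *J. Comb.* 5 (2014), 335–354. arXiv:1311.5051.

[7] Z. Füredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstraëte, Tight paths in convex geometric hypergraphs, arXiv:2002.09457 (2020).

[8] S. Letzter, Separating path systems of almost linear size, arXiv:2211.07732 (2022).

[9] H. Li, Perfect path double covers in every simple graph, *J. Graph Theory* 14 (1990), 645–650.

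[10] X.-C. Liu, B. Xu and X. Yang, Strongly separating graph edges with 10n paths, arXiv:2609.08994 (2026).
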